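\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{cor}{Corollary}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{df}{Definition}[subsection]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[subsection]
\newtheorem*{notation}{Notation}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cyclic}[1]{\overset{#1}{\mathfrak{S}}\,}

\begin{document}

\title{The quaternionic K\"ahler base of a $3$-$(\alpha,\delta)$-Sasaki manifold:\\
an elementary proof from the structure equations}
\author{Claude}
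\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Agricola, Dileo and Stecker that a
$3$-$(\alpha,\delta)$-Sasaki manifold $M^{4n+3}$ is locally the total space of a Riemannian
submersion whose base is quaternionic K\"ahler with scalar curvature $16n(n+2)\alpha\delta$.
The proof starts from the definition and is the same for all $n$ and for positive, negative and
degenerate structures. It needs no normality theorem, no adapted connection on $M$ and no
information on the curvature of $M$. It also shows directly that the base is Einstein and,
in dimension four, half conformally flat.
\end{abstract}

\tableofcontents

\section{Introduction and basic notions}

\subsection{Introduction}

The Reeb vector fields of a $3$-Sasaki manifold span a foliation whose local leaf spaces are
quaternionic K\"ahler (qK). This goes back to S.~Ishihara \cite{Ish73} and to C.~Boyer,
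K.~Galicki and B.~Mann \cite{BGM}. I.~Agricola, G.~Dileo and L.~Stecker extended it to the
$3$-$(\alpha,\delta)$-Sasaki manifolds of \cite{AD}. They constructed a local Riemannian
submersion with totally geodesic fibres, described the qK structure of the base together with its
connection forms, and found the scalar curvature to be $16n(n+2)\alpha\delta$
\cite[Proposition 2.1.1, Theorems 2.2.1 and 2.2.2]{ADS}. We refer to these statements together as
the submersion theorem. The homogeneous examples constructed afterwards in \cite{ADS} are not
our subject.

The original proof rests on a considerable amount of theory. From \cite{AD} it takes the canonical
connection, whose construction requires a generalization of Kashiwada's normality theorem
\cite{Kas}, the fact that its torsion is parallel, and the Ricci tensor of the total space. It
combines curvature identities proved in \cite{ADS2} with the Ambrose--Singer theorem in order to
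apply the results of R.~Cleyton, A.~Moroianu and U.~Semmelmann \cite{CMS}, and it ends with
O'Neill's curvature formulas. The later formulations \cite[Theorem 2.1]{Ste} and
\cite[Section 3]{MS} make the holonomy argument unnecessary, but still start from a connection
with parallel torsion. Alternatively, one can distinguish three cases. After a deformation and an
appeal to normality, $\alpha\delta>0$ reduces to $3$-Sasaki geometry and $\alpha\delta<0$ to its
indefinite analogue \cite{Tan}. For $\delta=0$ there is the hyperk\"ahler quotient found by
S.~Ivanov, I.~Minchev and D.~Vassilev within the theory of the Biquard connection \cite{IMV}.

The purpose of this paper is to prove the submersion theorem without any of these results.
In Section~1 we differentiate the defining equation once, which leaves us with two structure
equations. In Section~2 we contract them with the Reeb vector fields to obtain the submersion
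(Proposition~\ref{prop.subm}), and then pull them back to the base along a section. There we
subtract the expected connection forms from the Levi-Civita connection and call the result $D$.
One structure equation shows that $D$ preserves the three almost complex structures
(Theorem~\ref{thm.qk}). The other gives the difference between the curvatures of the two
connections, and hence the Ricci tensor (Theorem~\ref{thm.scal}). Both arguments end in the same
way: three changes of sign force a tensor to equal its negative. The tools are the Frobenius
theorem, Cartan's formula and the first Bianchi identity.

What we contribute is this route; its ingredients have precedents. The structure equations are
familiar from quaternionic contact geometry \cite{IMV}. D.~Alekseevsky and Y.~Kamishima \cite{AK}
also start from such equations and recover each complex structure from the other two $2$-forms, as
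we do in Lemma~\ref{lem.lie}. Lemma~\ref{lem.hitchin} is a form of a lemma of N.~Hitchin
\cite{Hit}. We prove it by linear algebra, without Nijenhuis tensors, and explain its relation to
work of F.~Mart\'in Cabrera and A.~Swann in Remark~\ref{rem.credit}. Our contraction of the
Bianchi identity is adapted from the classical proof that qK manifolds are Einstein, see
\cite{Ish74} and \cite[Chapter 14]{Bes}.

\subsection{$3$-$(\alpha,\delta)$-Sasaki manifolds and their structure equations}

\begin{notation}
Throughout, $(ijk)$ is an even permutation of $(123)$, and $\mathfrak{S}$ denotes a cyclic sum.
Wedge products and exterior derivatives carry no normalizing factors. We set
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Ric(X,Y)=\tr(Z\mapsto R(Z,X)Y)$.
\end{notation}

A \emph{quaternionic triple} on a Euclidean vector bundle consists of skew-symmetric endomorphisms
$J_1,J_2,J_3$ with $J_i^2=-\id$ and $J_iJ_j=J_k=-J_jJ_i$. A \emph{qK structure} on a Riemannian
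manifold $N^{4n}$ is a parallel subbundle $\Q\subset\mathrm{End}(TN)$ locally spanned by a
quaternionic triple. For $n=1$ one often requires in addition that $N$ be Einstein and that the
half of the Weyl tensor acting on $\Q$ vanish. We shall verify this as well.

An \emph{almost $3$-contact metric structure} on a Riemannian manifold $(M^{4n+3},g)$, $n\geq1$,
amounts to the following data. There are orthonormal vector fields $\xi_1,\xi_2,\xi_3$ with dual
$1$-forms $\eta_i=g(\xi_i,\cdot)$. They span the \emph{vertical} distribution $\V$, and
$\H=\V^\perp$ is called \emph{horizontal}. Further, there are endomorphisms
$\varphi_1,\varphi_2,\varphi_3$ of $TM$ which restrict to a quaternionic triple on $\H$ and satisfy
$\varphi_i\xi_i=0$ and $\varphi_i\xi_j=\xi_k=-\varphi_j\xi_i$. We write
$\Phi_i=g(\cdot,\varphi_i\,\cdot)$.

\begin{df}[\cite{AD}]
Let $\alpha\neq0$ and $\delta$ be real numbers. The structure is
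\emph{$3$-$(\alpha,\delta)$-Sasaki} if
\begin{equation}\label{eq.def}
d\eta_i=2\alpha\Phi_i+2(\alpha-\delta)\,\eta_j\wedge\eta_k .
\end{equation}
It is \emph{degenerate} if $\delta=0$.
\end{df}

From now on $M$ carries such a structure. The horizontal parts of $g$ and $\Phi_i$ are
\[
g_\H\coloneqq g-\sum_{l=1}^3\eta_l\otimes\eta_l,\qquad
\omega_i\coloneqq g_\H(\cdot,\varphi_i\,\cdot)=\Phi_i+\eta_j\wedge\eta_k .
\]
Each of these tensors has kernel $\V$. The two \emph{structure equations} are
\begin{align}
d\eta_i&=2\alpha\,\omega_i-2\delta\,\eta_j\wedge\eta_k,\label{eq.deta}\\
d\omega_i&=2\delta\,(\eta_k\wedge\omega_j-\eta_j\wedge\omega_k).\label{eq.domega}
\end{align}
The first is a restatement of \eqref{eq.def}. To get the second, apply $d$ to the first, insert
$d(\eta_j\wedge\eta_k)=2\alpha(\omega_j\wedge\eta_k-\eta_j\wedge\omega_k)$ and divide by $2\alpha$.

\section{The submersion and the geometry of its base}

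\subsection{Construction of the submersion}

We begin by showing that the horizontal metric does not change in the vertical directions.

\begin{lemma}\label{lem.lie}
The Lie derivative $L=\mathcal{L}_{\xi_i}$ satisfies
\begin{equation}\label{eq.lie}
L(\eta_i,\eta_j,\eta_k)=2\delta\,(0,\eta_k,-\eta_j),\qquad
L(\omega_i,\omega_j,\omega_k)=2\delta\,(0,\omega_k,-\omega_j).
\end{equation}
Moreover, $Lg_\H=0$ and $Lg=0$.
\end{lemma}

\begin{proof}
Cartan's formula turns the structure equations into \eqref{eq.lie}. The quaternion relations give
$\omega_k(X,\varphi_iY)=\omega_j(X,Y)$ and $\omega_j(X,\varphi_iY)=-\omega_k(X,Y)$ for all
$X,Y\in TM$. Applying $L$ to the first identity and using the second, we find
\[
\omega_k(X,(L\varphi_i)Y)=2\delta\,\omega_k(X,Y)+2\delta\,\omega_j(X,\varphi_iY)=0 .
\]
So $L\varphi_i$ takes values in $\V$, and therefore $L$ annihilates
$g_\H=-\omega_i(\cdot,\varphi_i\,\cdot)$. By \eqref{eq.lie} it also annihilates
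$\sum_l\eta_l\otimes\eta_l$.
\end{proof}

\begin{prop}\label{prop.subm}
Every point of $M$ has a neighbourhood which admits a Riemannian submersion $\pi$ onto a manifold
$(N^{4n},g_N)$, with vertical distribution $\V$ and connected, totally geodesic fibres.
\end{prop}

\begin{proof}
The flow of $\xi_i$ preserves $\omega_i$, hence also its kernel $\V$. Thus $\V$ is involutive. Let
$\pi$ be the projection of a Frobenius chart onto its space of plaques. The tensor $g_\H$ has
kernel $\V$ and is invariant under all $\xi_i$, so $g_\H=\pi^*g_N$ for a Riemannian metric $g_N$.
A constant linear combination $\xi$ of the $\xi_i$ is a Killing field of constant length, so that
$g(\nabla^g_\xi\xi,X)=-g(\nabla^g_X\xi,\xi)=0$ for all $X$. Every vertical vector is a value of
such a field, and hence the fibres are totally geodesic.
\end{proof}

This is the \emph{canonical submersion} of \cite{ADS}. We shrink $M$ and write $\pi\colon M\to N$.
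In \cite{ADS} it is also related to the canonical connection of $M$, which is by definition the
metric connection with totally skew-symmetric torsion such that
$\nabla\varphi_i=2(\delta-2\alpha)(\eta_k\otimes\varphi_j-\eta_j\otimes\varphi_k)$.
We include this relation for completeness. It is not used later.

\begin{cor}
The canonical connection satisfies
$\nabla^{g_N}_XY=\pi_*(\nabla_{\overline X}\overline Y)$, where $\overline X,\overline Y$ are the
horizontal lifts of vector fields $X,Y$ on $N$.
\end{cor}

\begin{proof}
By the Koszul formula, the identity holds for $\nabla^g$ on any Riemannian submersion. As
$\nabla=\nabla^g+\frac12T$, it remains to see that the torsion $3$-form $T$ restricts to zero on
$\H$. The form $\Phi_1$ is $\nabla$-parallel in horizontal directions, and $d\Phi_1$ restricts to
zero on $\H$ by \eqref{eq.def}. Hence
\[
0=d\Phi_1(X,Y,Z)=\cyclic{X,Y,Z}\Phi_1(T(X,Y),Z)=\cyclic{X,Y,Z}T(X,Y,\varphi_1Z),
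\qquad X,Y,Z\in\H .
\]
This says that $T|_\H$ is invariant under the group $\exp(t\varphi_1|_\H)$. The group contains
$-\id$, so $T|_\H=0$.
\end{proof}

\subsection{The parallel quaternionic structure}

The next lemma is pointwise linear algebra. No assumption is made on the torsion of $D$.

\begin{lemma}\label{lem.hitchin}
Let $J_1,J_2,J_3$ be a quaternionic triple and $D$ a metric connection on the tangent bundle of a
Riemannian manifold $(U,h)$. Suppose that
\begin{equation}\label{eq.cyc}
\cyclic{X,Y,Z}h((D_XJ_i)Y,Z)=0,\qquad i=1,2,3 .
\end{equation}
Then $DJ_1=DJ_2=DJ_3=0$.
\end{lemma}

\begin{proof}
First consider a single $J=J_i$. The endomorphism $A_X=D_XJ$ is skew-symmetric and anticommutes
with $J$, so $A_XJ$ is skew-symmetric too. Thus
\[
B(X,Y,Z)\coloneqq h(A_XY,Z)+h(A_{JX}JY,Z)
\]
is skew in $Y,Z$. Adding \eqref{eq.cyc} for $(X,Y,Z)$ and for $(JX,JY,Z)$ gives
\[
0=B(X,Y,Z)-B(Y,X,Z)+h(A_ZX,Y)+h(A_ZJX,JY),
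\]
and the last two terms cancel. A tensor which is symmetric in its first two arguments and skew in
its last two is zero. Hence $A_X+A_{JX}J=0$, that is,
\begin{equation}\label{eq.quasi}
D_{J_iX}J_i=(D_XJ_i)J_i=-J_i(D_XJ_i).
\end{equation}

Now put $C_{ab}(X)\coloneqq(D_XJ_a)J_b+J_b(D_XJ_a)$ for $a,b\in\{1,2,3\}$. Since $J_aJ_b+J_bJ_a$
is a constant multiple of $\id$, differentiation shows $C_{ab}=-C_{ba}$. By \eqref{eq.quasi},
\[
C_{ij}(J_iX)=(D_XJ_i)J_iJ_j-J_jJ_i(D_XJ_i)=C_{ik}(X)=-C_{ki}(X).
\]
We apply this three times to $X=J_iJ_kJ_jX$:
\[
C_{ij}(X)=-C_{ki}(J_kJ_jX)=C_{jk}(J_jX)=-C_{ij}(X).
\]
So all $C_{ab}$ vanish. Then $D_XJ_a$ anticommutes with $J_1$, $J_2$ and $J_3$, hence with
$J_1J_2J_3=-\id$, and must be zero.
\end{proof}

\begin{rem}\label{rem.credit}
For the Levi-Civita connection the statement is \cite[Lemma 6.8]{Hit}, and \eqref{eq.quasi} is the
classical fact that almost K\"ahler structures are quasi-K\"ahler, see \cite{GH}. That a triple of
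quasi-K\"ahler structures is hyperk\"ahler is due to N.~Murakoshi, K.~Sekigawa and A.~Yamada
\cite{MSY}. Mart\'in Cabrera and Swann recover this from a decomposition of the intrinsic torsion
\cite[Theorem 4.2(i)]{MCS04}. Up to a factor, our $C_{ij}$ are their tensors
$\alpha_I+\lambda_I\otimes g$, and the second half of the proof can be read as a shortcut through
their analysis that needs no representation theory. For general almost quaternion-Hermitian
manifolds, the relation between the exterior and covariant derivatives of the three $2$-forms is
studied in \cite{ABM} and \cite[Section 4]{MCS08}.
\end{rem}

\begin{theorem}\label{thm.qk}
Let $s\colon U\to M$ be any local section of $\pi$, and set
$J_i=\pi_*\circ\varphi_i\circ s_*$ and $\check\eta_i=s^*\eta_i$. Then $J_1,J_2,J_3$ is a
quaternionic triple with
\begin{equation}\label{eq.nablaJ}
\nabla^{g_N}_XJ_i=2\delta\,\big(\check\eta_k(X)J_j-\check\eta_j(X)J_k\big).
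\end{equation}
Its span $\Q$ is independent of $s$ and is a qK structure on $(N,g_N)$. In the degenerate case the
$J_i$ themselves are independent of $s$ and make $N$ hyperk\"ahler.
\end{theorem}

\begin{proof}
The isometry $\pi_*\colon\H_{s(x)}\to T_xN$ carries $\varphi_i$ to $J_i$. So the $J_i$ form a
quaternionic triple, and $\check\omega_i\coloneqq s^*\omega_i=g_N(\cdot,J_i\,\cdot)$. Define a
metric connection on $U$ by
\begin{equation}\label{eq.D}
D_X\coloneqq\nabla^{g_N}_X-\delta\sum_{l=1}^3\check\eta_l(X)J_l .
\end{equation}
Then $D_XJ_i=\nabla^{g_N}_XJ_i-2\delta(\check\eta_k(X)J_j-\check\eta_j(X)J_k)$, and consequently
\[
\cyclic{X,Y,Z}g_N(Y,(D_XJ_i)Z)
=\big(d\check\omega_i-2\delta(\check\eta_k\wedge\check\omega_j
-\check\eta_j\wedge\check\omega_k)\big)(X,Y,Z).
\]
The right-hand side vanishes by the pull-back of \eqref{eq.domega}. Lemma~\ref{lem.hitchin} gives
$DJ_i=0$, which is \eqref{eq.nablaJ}.

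The local flows of the $\xi_i$ preserve $\pi$, and by composing them one can join any two points
of a fibre. By \eqref{eq.lie} they act on $(\omega_1,\omega_2,\omega_3)$ by rotations, which are
trivial if $\delta=0$. Hence a change of $s(x)$ only rotates the triple $(J_1,J_2,J_3)$ at $x$,
and fixes it if $\delta=0$. Together with \eqref{eq.nablaJ} this proves the remaining claims.
\end{proof}

\subsection{The curvature of the base}

The same connection $D$ determines the Ricci tensor of $N$.

\begin{theorem}\label{thm.scal}
The base of the canonical submersion satisfies
\[
\Ric_{g_N}=4(n+2)\alpha\delta\,g_N,\qquad \mathrm{scal}_{g_N}=16n(n+2)\alpha\delta .
\]
If $n=1$, the half of its Weyl tensor acting on $\Q$ vanishes.
\end{theorem}

\begin{proof}
Let $R$ and $R^D$ be the curvatures of $\nabla^{g_N}$ and $D$. From \eqref{eq.D}, $DJ_l=0$ and the
pull-back of \eqref{eq.deta} we get
\begin{equation}\label{eq.R}
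R=R^D+\cyclic{i,j,k}\big(\delta\,d\check\eta_i+2\delta^2\,\check\eta_j\wedge\check\eta_k\big)
\otimes J_i
=R^D+2\alpha\delta\sum_{l=1}^3\check\omega_l\otimes J_l .
\end{equation}
Here $R^D(X,Y)$ commutes with every $J_l$. In particular, $J_iR^D(X,Y)$ anticommutes with $J_j$
and so has trace zero. Therefore \eqref{eq.R} implies
\begin{align}
\tr\big(J_iR(X,Y)\big)&=-8n\alpha\delta\,\check\omega_i(X,Y),\label{eq.trace}\\
J_iR(Z,X)Y&=R(Z,X)J_iY
+4\alpha\delta\big(\check\omega_j(Z,X)J_kY-\check\omega_k(Z,X)J_jY\big).\notag
\end{align}
Since $\check\omega_k(J_jY,X)=\check\omega_i(X,Y)=-\check\omega_j(J_kY,X)$, the trace of the second
line over $Z$ is
\[
\tr\big(Z\mapsto J_iR(Z,X)Y\big)=\Ric(X,J_iY)-8\alpha\delta\,\check\omega_i(X,Y).
\]
Now apply $J_i$ to the Bianchi identity $R(Z,X)Y-R(Z,Y)X=-R(X,Y)Z$ and take the trace over $Z$.
The result is
\[
\Ric(X,J_iY)-\Ric(Y,J_iX)=8(n+2)\alpha\delta\,\check\omega_i(X,Y).
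\]
For $Y=J_iX$ this says that the quadratic form $q(X)=\Ric(X,X)-4(n+2)\alpha\delta\,g_N(X,X)$
satisfies $q(J_iX)=-q(X)$. Hence $q(X)=q(J_1J_2J_3X)=-q(X)$, so $q=0$. This gives the Ricci tensor,
and the scalar curvature is its trace.

If $n=1$, then $\Q$ is one of the two summands of
$\mathfrak{so}(TN)\cong\Lambda^2_+\oplus\Lambda^2_-$. By \eqref{eq.trace}, the $\Q$-component of
$R(X,Y)$ is a constant multiple of that of $X\wedge Y$. So the block $\Q\to\Q$ of the curvature
operator is scalar, and its trace-free part, which is the half of the Weyl tensor in question,
vanishes.
\end{proof}

\end{document}
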